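\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cyc}[1]{\langle #1\rangle}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Spin}{\operatorname{SI}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\za}{\zeta}
\newcommand{\sa}{\sigma}
\newcommand{\p}{\bar{p}}
\newcommand{\h}{\bar{h}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\title[A short proof of the Isaacs-Navarro Conjecture for covering groups]
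{A short proof of the Isaacs-Navarro Conjecture for covering groups of the
symmetric and alternating groups at odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gramain's theorem that the covering groups of the
symmetric and alternating groups satisfy the Isaacs-Navarro refinement of the
Alperin-McKay Conjecture at every odd prime. One multiplicative invariant
records the height, the association type and the degree modulo $p$ of a spin
character. We compute it directly for any spin block and for its Brauer
correspondent.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, $p$ a prime and $\nu$ the $p$-adic valuation. Take a
$p$-block $B$ of $G$ with defect group $D$, and its Brauer correspondent $b$ in
$N_G(D)$. An irreducible character $\chi$ in $B$ has \emph{height $0$} if
$\nu(|G|/\chi(1))=\nu(|D|)$. For $k$ prime to $p$, let $M_k(B)$ consist of the
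characters of height $0$ in $B$ with $\chi(1)_{p'}\equiv\pm k \pmod p$, and
define $M_k(b)$ likewise. I.~M.~Isaacs and G.~Navarro proposed the following
strengthening of the Alperin-McKay Conjecture.

\begin{conjecture}[{\cite[Conjecture B]{IN}}]\label{conj}
If $c=[G:N_G(D)]_{p'}$, then $|M_{ck}(B)|=|M_k(b)|$ for all $k$ prime to $p$.
\end{conjecture}

The conjecture holds when $D$ is cyclic \cite[Theorem 2.1]{IN}, for the
symmetric groups $S(n)$ (P.~Fong \cite{Fong}), and for the alternating groups
$A(n)$ (R.~Nath \cite{Nath}). Building on the last two results, J.-B.~Gramain
\cite{Gramain} established it for all covering groups of $S(n)$ and $A(n)$ when
$p$ is odd. The difficulty lies in the spin blocks. Gramain reduces these to
principal spin blocks, and then computes degrees, parity by parity, from the
spin representations of Sylow normalizers constructed by G.~O.~Michler and
J.~B.~Olsson \cite{MO}. O.~Brunat and Nath \cite{BN} recently observed that this
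construction misses some representations, and supplied them by explicit matrices.

We give a simpler proof of Gramain's theorem (Theorem \ref{main}). As in
\cite{MO,Gramain,BN}, characters are matched through Olsson's $\p$-core towers
\cite{OlssonSymbols}. What changes is the proof that the matching exists and has
the required properties. First, we work with a codegree in
$\Q^\times\cup\sqrt2\,\Q^\times$ which is exactly multiplicative. This removes
the parity cases and the need for a reduction theorem. Second, the congruence
for bar-lengths is read off from a product formula which only sees the parts
modulo $p$, so individual bars need not be followed. Third, the constructions of
\cite{MO,BN} are replaced by a count of dimensions in a wreath product algebra.

On spin characters, we assume only Schur's classification and degree formula,
the combinatorics of cores and quotients, the description of the blocks by
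J.~F.~Humphreys and M.~Cabanes, and textbook facts on superalgebras. For the
unfaithful blocks we rely on \cite{Fong,Nath}, as Gramain does. No result of
\cite{MO,Gramain,BN} is assumed, and no computer or character table is needed.

Section \ref{sec:cover} introduces the codegree and evaluates it on a spin
block. Section \ref{sec:wreath} deals with wreath products. In Section
\ref{sec:spin} we find the same values on the Brauer correspondent, which
settles the spin blocks. The remaining blocks are treated in Section
\ref{sec:main}.

\section{Covering groups}\label{sec:cover}

Throughout, $p$ is an odd prime. General block theory is used as in
\cite{Navarro}.

\subsection{The groups}

We write $S^+(n)$ for either of Schur's two central extensions of $S(n)$ by a
group $\cyc{z}$ of order $2$ \cite{Schur}. In it, lifts of two permutations with
disjoint supports commute, unless both permutations are odd, in which case their
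commutator is $z$. For $H\le S(n)$, let $H^+$ and $H^-$ be the preimages of $H$
and $H\cap A(n)$, and put $S^-(n)=A(n)^+$. The groups to be considered are
$S^\pm(n)$ and the $3$-fold and $6$-fold covers of $A(6)$ and $A(7)$.

A $p$-subgroup $X$ of $S(n)$ is identified with the unique Sylow $p$-subgroup of
$X^+$. Its normalizer in $S^\pm(n)$ is then $N_{S(n)}(X)^\pm$.

\subsection{Spin characters and codegrees}

The \emph{spin characters} of $H^\pm$ are the irreducible characters on which
$z$ acts as $-1$. As $p$ is odd, a block containing one of them contains only
spin characters; it is called a \emph{spin block}. Let $\Spin(H)$ be the set of
\emph{association classes} $\xi=\{\chi,\ \sgn\cdot\chi\}$ of spin characters of
$H^+$. Such a class has $|\xi|=1$ or $2$ members, of a common degree $\xi(1)$.
We put
\[
d(\xi)=\sqrt{|\xi|}\;\xi(1),\qquad \ga(\xi)=\frac{|H|}{d(\xi)},
\]
and call $\ga(\xi)$ the \emph{codegree} of $\xi$. (Weighting an associate pair
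by $\sqrt2$ is a known device; see for instance \cite{Fayers}.) Note that
$\ga(\xi)$ is rational exactly when $|\xi|=1$.

Codegrees lie in the group $\Q^\times\cup\sqrt2\,\Q^\times$, to which we extend
$\nu$ by $\nu(\sqrt2)=0$. In this group, write $x\sim y$ if $x/y=u/v$ for
integers $u,v$ prime to $p$ with $u\equiv\pm v\pmod p$. This equivalence
relation respects products, and it preserves both $\nu$ and rationality. Since
$2^{(p-1)/2}\equiv\pm1\pmod p$, we have
\begin{equation}\label{eq:euler}
\sqrt2^{\,p}\sim\sqrt2 .
\end{equation}

By a \emph{superalgebra} we mean a finite-dimensional semisimple $\C$-algebra
with a $\Z/2\Z$-grading. It is the direct sum of its minimal graded ideals,
which we call its \emph{components}. Tensor products are graded, so that odd
elements of different factors anticommute. The Clifford superalgebra
$C_n=C_1^{\otimes n}$ has dimension $2^n$ and odd anticommuting generators
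$x_1,\dots,x_n$ of square $1$. We use two standard facts
\cite[Section 12.2]{Kleshchev}.
\begin{itemize}
\item[(S1)] Each component is isomorphic to $\End(V)$ or to
$\End(V)\otimes C_1$, for a graded vector space $V$. Thus the first case occurs
exactly when its dimension is a square.
\item[(S2)] The components of $A_1\otimes A_2$ are the tensor products of a
component of $A_1$ with a component of $A_2$.
\end{itemize}
Grade $\cT(H)=\C H^+/(1+z)$ by the parity of permutations. The grading
automorphism multiplies characters by $\sgn$. Hence the components of $\cT(H)$
are indexed by $\Spin(H)$, and that of $\xi$ has dimension $d(\xi)^2$.

\begin{lemma}\label{product}
If $H_1$ and $H_2$ act on disjoint sets, there is a bijection
$(\xi_1,\xi_2)\mapsto\xi_1\otimes\xi_2$ from $\Spin(H_1)\times\Spin(H_2)$ to
$\Spin(H_1\times H_2)$ with
$\ga(\xi_1\otimes\xi_2)=\ga(\xi_1)\ga(\xi_2)$. The irreducible constituents on
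$H_i^+$ of the members of $\xi_1\otimes\xi_2$ belong to $\xi_i$.
\end{lemma}

\begin{proof}
The commutation rule for lifts gives
$\cT(H_1\times H_2)\cong\cT(H_1)\otimes\cT(H_2)$. Apply (S2).
\end{proof}

\subsection{Bar-partitions and blocks}

The combinatorial facts below are in \cite{OlssonSymbols} and
\cite[Sections 1--4]{OlssonBook}. The hook-lengths of a partition $\mu$ with
$\beta$-set $y_1>\dots>y_l\ge0$, and the bar-lengths of a \emph{bar-partition}
$\la=(a_1>\dots>a_m>0)$, are obtained by listing for each $i$ the set
\[
\{1,\dots,y_i\}\setminus\{y_i-y_j\}_{j>i},\quad\text{respectively}\quad
\big(\{1,\dots,a_i\}\setminus\{a_i-a_j\}_{j>i}\big)\cup\{a_i+a_j\}_{j>i}.
\]
Their products are written $h(\mu)$ and $\h(\la)$, and we put $m(\la)=m$. The
$p$-core of $\mu$ is reached by subtracting $p$ from elements of the $\beta$-set
for as long as the result is a $\beta$-set. The $\p$-core of $\la$ is reached
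similarly, through bar-partitions, by three kinds of move: subtract $p$ from a
part greater than $p$, delete a part equal to $p$, or delete two parts with sum
$p$. Cores are characterized by having no length divisible by $p$.

For $i\ge0$, let $e_i=(p^i-1)/2$, and let $\cQ_i$ be the set of tuples
$Q=(\la;\mu_1,\dots,\mu_{e_i})$ made of one bar-partition and $e_i$ partitions.
In particular, $\cQ_0$ is the set of bar-partitions. Let $|Q|$ be the total size
of $Q$ and put $m(Q)=m(\la)$. The bar-lengths of $\la$ and the hook-lengths of
the $\mu_j$ are the \emph{lengths} of $Q$. There are $|Q|$ of them, and their
product is written $\h(Q)$. We define
\[
\ga(Q)=\sqrt2^{\,m(Q)-|Q|}\;\h(Q).
\]

Taking the core of each entry of $Q\in\cQ_i$ gives $Q^\circ\in\cQ_i$. Listing
the $\p$-quotient of $\la$ (an element of $\cQ_1$) and the $p$-quotients of the
$\mu_j$ gives $Q'\in\cQ_{i+1}$. The map $Q\mapsto(Q^\circ,Q')$ is a bijection
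from $\cQ_i$ to $\{\text{tuples of cores in }\cQ_i\}\times\cQ_{i+1}$, and
\begin{itemize}
\item[(Q1)] $|Q|=|Q^\circ|+p|Q'|$;
\item[(Q2)] the lengths of $Q$ divisible by $p$ are, with multiplicities, the
lengths of $Q'$ multiplied by $p$;
\item[(Q3)] $m(Q')$ is the number of parts of $\la$ divisible by $p$.
\end{itemize}

By Schur \cite{Schur} (see also \cite[Section 7]{OlssonBook}), the classes
$\cyc{\la}\in\Spin(S(n))$ are labeled by the bar-partitions $\la$ of $n$. The
class $\cyc{\la}$ has one member if and only if $n-m(\la)$ is even, and its
degree is $2^{\lfloor(n-m(\la))/2\rfloor}n!/\h(\la)$. In our notation, these two
statements read
\begin{equation}\label{eq:schur}
\ga(\cyc{\la})=\ga(\la).
\end{equation}

\begin{theorem}[\cite{Humphreys,Cabanes}; see also {\cite[Section 4]{Livesey}}]
\label{blocks}
Let $B$ be a spin block of $S^+(n)$ of positive defect. There is a $\p$-core
$\ka$, of size $r=n-pw$ with $w>0$, such that $B$ is the union of the classes
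$\cyc{\la}$ with $\la^\circ=\ka$. A Sylow $p$-subgroup $X$ of $S(pw)$ is a
defect group of $B$. If $N=N_{S(n)}(X)=N_{S(pw)}(X)\times S(r)$, the Brauer
correspondent $b$ of $B$ consists of the spin characters of $N^+$ lying over a
member of $\cyc{\ka}$.
\end{theorem}

\subsection{A congruence for codegrees}

The use of Wilson's Theorem in the next proof goes back to Fong. The congruences
obtained for $E$ and $F$ are those of \cite[Lemma 3.2]{Fong} and
\cite[Section 2.4]{Gramain}.

\begin{proposition}\label{step}
For every $Q\in\cQ_i$, we have $\ga(Q)\sim p^{|Q'|}\,\ga(Q^\circ)\,\ga(Q')$.
\end{proposition}

\begin{proof}
For $a\in\Z$, put $[a]=1$ if $p$ divides $a$, and $[a]=a$ otherwise. For
$a\ge0$, put $[a]!=[1][2]\cdots[a]$. Up to $\sim$, the number $[a]$ depends only
on $\pm a$ modulo $p$, and, by Wilson's Theorem, $[a]!$ depends only on $a$
modulo $p$. The products of those lengths of $\mu$ and of $\la$ which are prime
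to $p$ are
\[
E(\mu)=\frac{\prod_u[y_u]!}{\prod_{u<v}[y_u-y_v]}
\qquad\text{and}\qquad
F(\la)=\prod_u[a_u]!\,\prod_{u<v}\frac{[a_u+a_v]}{[a_u-a_v]} .
\]
Up to $\sim$, they therefore depend only on the multisets of residues modulo $p$
of the $y_u$ and of the $a_u$. So subtracting $p$ from some $y_u$ or $a_u$ has
no effect. Deleting a part $p$ divides $F(\la)$, up to sign, by
$[p]!\prod_x[p+x]/[p-x]\sim1$, where $x$ runs over the remaining parts. Deleting
parts $a$ and $p-a$ divides it, up to sign, by
\[
\frac{a!\,(p-a)!}{p-2a}\,\prod_x\frac{[a+x]\,[p-a+x]}{[p-a-x]\,[a-x]}
\;\sim\;\frac{a\,(p-1)!}{2a}\;\sim\;\frac12 .
\]

Suppose that $s$ pairs are deleted on the way from the bar-partition of $Q$ to
its core. The parts deleted singly come from the parts divisible by $p$, none of
which survives. Hence (Q2) and (Q3) give
\[
\h(Q)\sim2^{-s}\,\h(Q^\circ)\,p^{|Q'|}\,\h(Q'),\qquad
m(Q)=m(Q^\circ)+m(Q')+2s .
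\]
Thus $s$ cancels from $\ga(Q)$, and (Q1) and \eqref{eq:euler} finish the proof.
\end{proof}

\subsection{Characters of height $0$}\label{sec:height}

Keep the notation of Theorem \ref{blocks}, and write
$pw=\sum_{i\ge1}t_ip^i$ with $0\le t_i<p$. Let $\cR$ be the finite set of
sequences $(R_i)_{i\ge1}$ with $R_i\in\cQ_i$ and $|R_i|=t_i$. A class $\xi$ in
$B$ or in $b$ consists of characters of height $0$ exactly when
$\nu(\ga(\xi))=\nu(|X|)$. The labeling in the next statement is Olsson's
\cite{OlssonSymbols}.

\begin{proposition}\label{global}
The classes of height $0$ in $B$ are in bijection with $\cR$, in such a way that
the class $\xi$ labeled by $(R_i)$ satisfies
$\ga(\xi)\sim|X|\,\ga(\ka)\prod_{i\ge1}\ga(R_i)$.
\end{proposition}

\begin{proof}
For $\cyc{\la}$ in $B$, put $Q_0=\la$, $Q_{i+1}=Q_i'$ and $R_i=Q_i^\circ$. Then
$\cyc{\la}\mapsto(R_i)_{i\ge1}$ is a bijection onto the sequences of tuples of
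cores $R_i\in\cQ_i$ with $\sum_{i\ge1}|R_i|p^i=pw$. By \eqref{eq:schur} and
Proposition \ref{step}, we have
$\ga(\cyc{\la})\sim p^{v}\,\ga(\ka)\prod_{i\ge1}\ga(R_i)$, where
\[
v=\sum_{j\ge1}|Q_j|=\sum_{i\ge1}|R_i|\,\frac{p^i-1}{p-1}
=\frac{pw-\sum_{i\ge1}|R_i|}{p-1}.
\]
The factors $\ga(\ka)$ and $\ga(R_i)$ have valuation $0$, and
$\nu(|X|)=(pw-\sum t_i)/(p-1)$. So the height is $0$ if and only if
$\sum|R_i|=\sum t_i$. Each carry in base $p$ lowers the sum of the coefficients,
so this means that $|R_i|=t_i$ for all $i$. Finally, any tuple of size $t_i<p$
consists of cores.
\end{proof}

\section{Wreath products}\label{sec:wreath}

Let $S(n)$ permute the generators of $C_n$, and form $C_n\rtimes S(n)$, with all
permutations in degree $0$. The isomorphism of Sergeev and Yamaguchi
\cite[Section 13.2]{Kleshchev} is an isomorphism of superalgebras
$C_n\otimes\cT(S(n))\to C_n\rtimes S(n)$. It is the identity on $C_n$, and sends
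a lift of the transposition $(j,j+1)$ to a non-zero scalar multiple of
$(x_j-x_{j+1})(j,j+1)$. (Changing the double cover only changes the scalars.) As
$x_j-x_{j+1}$ is invertible, it maps $C_n\otimes\tilde g$ onto $C_n\,g$ whenever
$\tilde g$ lifts $g$. So it restricts to an isomorphism
\begin{equation}\label{eq:sergeev}
C_n\otimes\cT(H)\cong C_n\rtimes H\qquad\text{for every }H\le S(n).
\end{equation}
By (S2), the components of $C_n\rtimes H$ are thus indexed by the classes
$\xi\in\Spin(H)$, and have dimensions $2^nd(\xi)^2$. The advantage of this
algebra is that the double cover no longer appears in it.

The next proof is the usual Clifford theory of wreath product superalgebras
(compare \cite[Section 4]{RS}), of which we only need the dimensions.

\begin{theorem}\label{wreath}
Let $H\le S(q)$ with $q$ odd, and view $H\wr S(t)$ as a subgroup of $S(qt)$.
Then $\Spin(H\wr S(t))$ is in bijection with the families
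$(\la_\za)_{\za\in\Spin(H)}$ of total size $t$, where $\la_\za$ is a
bar-partition if $|\za|=1$ and a partition if $|\za|=2$. The class labeled by
$(\la_\za)$ has codegree
\[
\prod_{|\za|=1}\ga(\za)^{|\la_\za|}\,\ga(\la_\za)\;
\prod_{|\za|=2}\ga(\za)^{|\la_\za|}\,h(\la_\za).
\]
\end{theorem}

\begin{proof}
For a superalgebra $A$, write $A\wr S(t)=A^{\otimes t}\rtimes S(t)$, where
$S(t)$ lies in degree $0$ and acts by the automorphisms permuting the $t$ copies
of $A$. Take $A=C_q\rtimes H$, so that
\[
C_{qt}\rtimes(H\wr S(t))=A\wr S(t).
\]
The component $A_\za$ of $A$ has dimension $2^qd(\za)^2$. Since $q$ is odd, (S1)
gives $A_\za\cong\End(V)\otimes Y$, with $Y=C_1$ if $|\za|=1$ and $Y=\C$ if
$|\za|=2$.

The group $S(t)$ permutes the identity elements of the components of
$A^{\otimes t}$. These are even orthogonal central idempotents of
$A^{\otimes t}$ with sum $1$. The orbits correspond to the families $(u_\za)$ of
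non-negative integers with sum $t$, and have stabilizers $\prod_\za S(u_\za)$.
Hence
\[
A\wr S(t)\cong\bigoplus_{(u_\za)}
\operatorname{Mat}_{\,t!/\prod u_\za!}(\C)\otimes
\bigotimes_\za\big(A_\za\wr S(u_\za)\big),
\]
with the matrix algebras in degree $0$.

Now $g\in S(u)$ acts on $\End(V)^{\otimes u}=\End(V^{\otimes u})$ as conjugation
by the even operator $\rho(g)$ which permutes the factors of $V^{\otimes u}$
with the usual sign rule. In $A_\za\wr S(u)$, the elements $\rho(g)^{-1}g$
therefore form a copy of $S(u)$ which centralizes $\End(V)^{\otimes u}$ and
still permutes the copies of $Y$. This gives
\[
A_\za\wr S(u)\cong\End(V)^{\otimes u}\otimes\big(Y\wr S(u)\big)\cong
\begin{cases}
A_\za^{\otimes u}\otimes\cT(S(u))&\text{if }|\za|=1,\\
A_\za^{\otimes u}\otimes\C S(u)&\text{if }|\za|=2,
\end{cases}
\]
where the first case uses \eqref{eq:sergeev}, and $\C S(u)$ is in degree $0$. By
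\eqref{eq:schur} and the Hook-Length Formula, the components of the last factor
are labeled by the bar-partitions, respectively the partitions, $\la_\za$ of
$u$. They have dimension $(u!/c_\za)^2$, with $c_\za=\ga(\la_\za)$, respectively
$c_\za=h(\la_\za)$.

By (S2), we obtain the stated labeling. Taking square roots of dimensions, the
class $\xi$ labeled by $(\la_\za)$ satisfies, with $u_\za=|\la_\za|$,
\[
\sqrt2^{\,qt}\,d(\xi)=\frac{t!}{\prod_\za u_\za!}\,
\prod_\za\big(\sqrt2^{\,q}\,d(\za)\big)^{u_\za}\,\frac{u_\za!}{c_\za}.
\]
Hence $\ga(\xi)=|H|^t\,t!/d(\xi)=\prod_\za\ga(\za)^{u_\za}c_\za$.
\end{proof}

\section{Spin blocks}\label{sec:spin}

\subsection{The Brauer correspondent}

We return to the notation of Section \ref{sec:height}. The Sylow normalizers of
symmetric groups have the following classical description (see
\cite{OlssonMcKay,Fong}). Let $X_i$ be a Sylow $p$-subgroup of $S(p^i)$ and
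$N_i$ its normalizer there. Then
\begin{equation}\label{eq:normalizer}
N_{S(pw)}(X)=\prod_{i\ge1}N_i\wr S(t_i),\qquad |X|=\prod_{i\ge1}|X_i|^{t_i}.
\end{equation}
The $p^i$ points can be identified with $\F_p^{\,i}$ so that
$N_i=X_i\rtimes K$, where $K=(\F_p^\times)^i$ acts by scaling the coordinates.
Moreover $N_i/[X_i,X_i]\cong L^i$, where $L=\F_p\rtimes\F_p^\times$ and the
$j$-th factor of $K$ maps into the $j$-th copy of $L$.

The following description of the characters of $N_i^+$ appears in
\cite[Section 3.2]{BN}, where it corrects that of \cite{MO}. We include a proof.

\begin{lemma}\label{base}
For $i\ge1$, the classes of degree prime to $p$ in $\Spin(N_i)$ can be numbered
$\za_0,\za_1,\dots,\za_{e_i}$ so that $|\za_0|=1$ and $\ga(\za_0)\sim|X_i|$,
while $|\za_j|=2$ and $\ga(\za_j)\sim|X_i|/\sqrt2$ for $j\ge1$.
\end{lemma}

\begin{proof}
We first check that $K^+$ is abelian. Let $\sa$ and $\tau$ multiply two
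different coordinates by a generator $\alpha$ of $\F_p^\times$. Each is a
product of $p^{i-1}$ cycles of length $p-1$, so is odd. Write
$\sa=\prod_{y\in\F_p}\sa_y$, where $\sa_y$ is the part of $\sa$ on the
hyperplane where the coordinate scaled by $\tau$ equals $y$. Each $\sa_y$ is
odd, for the same reason. Choose lifts $\tilde\tau$, $\tilde\sa_0$ and
$\tilde\sa_1$, and put $g_j=\tilde\tau^{j}\tilde\sa_1\tilde\tau^{-j}$. Then
$g_j$ lifts $\sa_{\alpha^j}$ and $g_{p-1}=g_0$, so
$\tilde\sa=\tilde\sa_0\,g_0g_1\cdots g_{p-2}$ lifts $\sa$. As $\tau$ and $\sa_0$
have disjoint supports,
\[
\tilde\tau\tilde\sa\tilde\tau^{-1}=z\,\tilde\sa_0\,g_1\cdots g_{p-2}\,g_0
=z\cdot z^{p-2}\,\tilde\sa=\tilde\sa .
\]

It follows that $N_i^+=X_i\rtimes K^+$ has a linear spin character $\omega$, and
its spin characters are the $\omega\psi$ with $\psi\in\Irr(N_i)$. If $\psi(1)$
is prime to $p$, then $\psi$ lies over linear characters of $X_i$, and so is a
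character of $L^i$. The group $L$ has $p-1$ linear characters and one other
irreducible character $\theta$, of degree $p-1$. Thus $L^i$ has $p^i$
irreducible characters, all of degree $\pm1$ modulo $p$. Since $\sgn$ is
non-trivial on each copy of $L$, multiplication by $\sgn$ fixes only
$\theta\times\dots\times\theta$. As $|N_i|=(p-1)^i|X_i|\sim|X_i|$, the lemma
follows.
\end{proof}

\begin{proposition}\label{local}
The classes of height $0$ in $b$ are in bijection with $\cR$, in such a way that
the class $\eta$ labeled by $(R_i)$ satisfies
$\ga(\eta)\sim|X|\,\ga(\ka)\prod_{i\ge1}\ga(R_i)$.
\end{proposition}

\begin{proof}
By Theorem \ref{blocks}, Lemma \ref{product} and \eqref{eq:normalizer}, the
classes in $b$ are the $\eta=(\bigotimes_i\eta_i)\otimes\cyc{\ka}$ with
$\eta_i\in\Spin(N_i\wr S(t_i))$, and $\ga(\eta)=\ga(\ka)\prod_i\ga(\eta_i)$. Let
$(\la_\za)$ label $\eta_i$ as in Theorem \ref{wreath}. Since $t_i<p$,
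\[
\nu(\ga(\eta_i))=\sum_\za|\la_\za|\,\nu(\ga(\za))
=t_i\,\nu(|X_i|)-\sum_\za|\la_\za|\,\nu(\za(1)).
\]
So $\eta$ has height $0$ if and only if, for each $i$, the partition $\la_\za$
is empty for all $\za$ other than $\za_0,\dots,\za_{e_i}$. Such a family is the
same thing as a tuple
$R_i=(\la_{\za_0};\la_{\za_1},\dots,\la_{\za_{e_i}})\in\cQ_i$ of size $t_i$.
Theorem \ref{wreath} and Lemma \ref{base} then give
\[
\ga(\eta_i)\sim|X_i|^{t_i}\,\ga(\la_{\za_0})
\prod_{j=1}^{e_i}\sqrt2^{\,-|\la_{\za_j}|}\,h(\la_{\za_j})
=|X_i|^{t_i}\,\ga(R_i).
\]
It remains to multiply over $i$.
\end{proof}

\subsection{The conjecture for spin blocks}

\begin{theorem}\label{spin}
Conjecture \ref{conj} holds for every spin block of $S^+(n)$ and of $S^-(n)$.
\end{theorem}

\begin{proof}
A block of defect $0$ is its own Brauer correspondent, so we assume that the
defect is positive. Let $B$, $X$, $N$ and $b$ be as in Theorem \ref{blocks}.
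Propositions \ref{global} and \ref{local} give a bijection $\xi\mapsto\eta$
between the classes of height $0$ in $B$ and in $b$, with
$\ga(\xi)\sim\ga(\eta)$. Since $\sim$ preserves rationality, this yields
\begin{equation}\label{eq:match}
|\xi|=|\eta|\qquad\text{and}\qquad\xi(1)\sim[S(n):N]\,\eta(1).
\end{equation}
This proves the conjecture for $B$.

Now let $B^-$ be a spin block of $S^-(n)$ of positive defect, and take for $B$ a
block of $S^+(n)$ covering it. Consider the two bar-partitions with core $\ka$
and quotients $((w);\emptyset,\dots,\emptyset)$ and
$(\emptyset;(w),\emptyset,\dots,\emptyset)$. On these quotients, $\ga$ takes the
values $\sqrt2^{\,1-w}w!$ and $\sqrt2^{\,-w}w!$. By Proposition \ref{step}, one
of the two classes has irrational codegree. So some character in $B$ restricts
irreducibly to $S^-(n)$, and $B^-$ is the only block covered by $B$. As $p$ is
odd, $X$ is a defect group of $B^-$.

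Since $B$ is stable under multiplication by $\sgn$, its idempotent $f$ is
supported on $S^-(n)$, and is therefore the idempotent of $B^-$. The Brauer
correspondents $b$ and $b^-$ of $B$ and $B^-$ then have the same idempotent
$\Br_X(f)$ in characteristic $p$. Hence $B^-$ and $b^-$ consist of the
irreducible constituents of the restrictions of the characters in $B$ and $b$
respectively.

The group $N$ contains odd permutations, because the $N_i$ do. So $[N^+:N^-]=2$
and $[S^-(n):N^-]=[S(n):N]$. On both sides, a class with one member restricts to
two characters of half the degree, a class with two members restricts to one
character of the same degree, and different classes give different characters.
Heights are unchanged, as $p$ is odd. Thus \eqref{eq:match} also proves the
conjecture for $B^-$.
\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{theorem}\label{main}
Let $p$ be an odd prime and $G$ a covering group of a symmetric or alternating
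group. Then every $p$-block $B$ of $G$ satisfies Conjecture \ref{conj}.
\end{theorem}

\begin{proof}
Suppose that $G=S^\pm(n)$. If $B$ is a spin block, apply Theorem \ref{spin}.
Otherwise $B$ and its Brauer correspondent are inflated from a block of $S(n)$
or $A(n)$ and its Brauer correspondent, and the theorems of Fong \cite{Fong} and
Nath \cite{Nath} apply.

Suppose that $G$ is a $3$-fold or $6$-fold cover of $A(6)$ or $A(7)$, and let
$D$ and $b$ be as in Conjecture \ref{conj}. If $p\ge5$, then $D$ is cyclic and
\cite[Theorem 2.1]{IN} applies. Let $p=3$, so that we only have to show that $B$
and $b$ have equally many characters of height $0$. Let $Z$ be the central
subgroup of order $3$. Then $Z\le D$, and $B$ and $b$ dominate unique blocks
$\bar B$ and $\bar b$ of $G/Z$ and $N_G(D)/Z$. These are Brauer correspondents
with defect group $D/Z$. If $D=Z$, then $B=b$. Two cases remain.

If $|D|=27$, then $D$ is a Sylow subgroup of the perfect group $G$, and so
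$Z\le[D,D]$ by transfer. An irreducible character of $G$ or $N_G(D)$ of degree
prime to $3$ has a linear constituent on $D$, and hence has $Z$ in its kernel.
So the result for $B$ follows from that for $\bar B$, which was obtained above.

If $|D|=9$, then all characters in $B$ and $b$ have height $0$, as in any block
of defect at most $2$ \cite{BF}. Write $l(\beta)$ for the number of irreducible
Brauer characters in a block $\beta$. By Brauer's formula
\cite[Chapter 5]{Navarro}, the number of irreducible characters in $B$ is
$\sum_u\sum_\beta l(\beta)$. Here $u\in D$ runs over representatives of the
conjugacy classes of $G$ meeting $D$, and $\beta$ over the blocks of $C_G(u)$
which induce $B$. We compare this with the same formula for $b$ in $N_G(D)$.
Each $u\in Z$ contributes $l(B)=l(\bar B)$ to the first sum and $l(b)=l(\bar b)$
to the second. These are equal because $D/Z$ is cyclic \cite{Dade}. If
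$u\in D\setminus Z$, then $D=\cyc{u,Z}$. So $C_G(u)=C_G(D)$, and any element
conjugating $u$ into $D$ normalizes $D$. By Brauer's First Main Theorem, a block
of $C_G(D)$ induces $B$ if and only if it induces $b$. The two sums therefore
agree term by term.
\end{proof}

\end{document}
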